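\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[super]{cite}

\newtheorem{theorem}{Theorem}
\def\I{{\rm i}}
\def\e{{\rm e}}
\def\up{{\uparrow}}
\def\dn{{\downarrow}}
\def\Journal#1#2#3#4{{\em #1} {\bf #2}, #3 (#4)}

\begin{document}

\title{COMPLETENESS OF THE BETHE ANSATZ FOR THE\\ OPEN $XXZ$ CHAIN WITH SOURCES AND SINKS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The open spin-$\frac12$ $XXZ$ chain with non-diagonal boundary terms has Bethe equations of the usual form when its parameters obey one constraint. Nepomechie and Ravanini conjectured that two sets of such equations together give the whole spectrum. This conjecture is proved here, together with its higher-spin version, and the spin-$\frac12$ solutions are counted. It is also shown, under an explicit condition on the boundary terms, that each eigenvalue of the homogeneous transfer matrix has exactly one eigenvector. The results are applied to triangular boundaries and to asymmetric diffusion with injection and ejection of particles.
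\end{abstract}

\section{Introduction}

The spin-$\frac12$ $XXZ$ chain remains integrable when an arbitrary field acts on each end spin. The hamiltonian is
\begin{equation}
H=\sum_{j=1}^{N-1}\left(\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y+\Delta\,\sigma_j^z\sigma_{j+1}^z\right)+h_-+h_+ ,
\label{ham}
\end{equation}
where $h_\pm=p_\pm\sigma^z+c_\pm\sigma^-+d_\pm\sigma^+$, with $h_-$ acting on site $1$ and $h_+$ on site $N$. All parameters may be complex. I write $\Delta=\cosh\eta$, $s=\sinh\eta$ and $q=\e^\eta$, and assume $\Delta\neq0,\pm1$. Apart from this, $q$ may be a root of unity.

Integrability rests on the following solutions of the Yang--Baxter and reflection equations:\cite{Sk,dV}
\begin{equation}
R(u)=\begin{pmatrix}\sinh(u+\eta)&&&\\&\sinh u&s&\\&s&\sinh u&\\&&&\sinh(u+\eta)\end{pmatrix},
\end{equation}
\begin{equation}
K_\pm(u)=\cosh u+s^{-1}\sinh u\left[p_\pm\sigma^z+\cosh u\,(c_\pm\sigma^-+d_\pm\sigma^+)\right].
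\end{equation}
They define the commuting double-row transfer matrices
\begin{multline}
t(u)={\rm tr}_0\,K_+(u+\eta)\,R_{0N}(u-\xi_N)\cdots R_{01}(u-\xi_1)\\
\times K_-(u)\,R_{01}(u+\xi_1)\cdots R_{0N}(u+\xi_N),
\label{t}
\end{multline}
in which $K_\pm$ act on the auxiliary space $0$. When the inhomogeneities $\xi_j$ vanish,
\begin{equation}
H=s\,t'(0)/t(0)-(N+1)\Delta+1/\Delta .
\label{Ht}
\end{equation}
An eigenvalue will mean a function $\Lambda(u)$ such that $t(u)\Psi=\Lambda(u)\Psi$ for all $u$, with a fixed eigenvector $\Psi\ne0$. Its multiplicity is the dimension of the joint generalised eigenspace.

The terms $c_\pm$ and $d_\pm$ are sources and sinks of spin. Batchelor\cite{B} reported, from work with Alcaraz, that for $c_\pm=0$ the eigenvalues do not depend on $d_\pm$, so that they are those of the diagonal chain.\cite{ABBBQ} He left the general case open. Since then an inhomogeneous $T$-$Q$ relation has been found for general boundaries,\cite{CYSW} and separation of variables has shown that it is complete and that the spectrum is simple.\cite{FKN,KMN} That method needs generic $\xi_j$, and so does not count the eigenvectors of the homogeneous chain.

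Bethe equations of the usual form exist under one constraint on the boundary parameters.\cite{Nep,CLSW} They do not in general give all the eigenvalues. Nepomechie and Ravanini\cite{NR} conjectured on numerical grounds that two sets of equations, with $M$ and $N-1-M$ roots, together do. Both sets have been derived in several ways,\cite{dGP,YZ,CGJS} and they have been associated with invariant subspaces\cite{ZKP} of dimensions ${\cal N}_M$ and ${\cal N}_{N-1-M}=2^N-{\cal N}_M$, where
\begin{equation}
{\cal N}_M=\sum_{n=0}^M\binom Nn .
\end{equation}
Completeness, and the equality of these dimensions with the numbers of solutions, were still described as open in August 2026.\cite{WCCZ}

Theorem~1 below counts and constructs the eigenvectors of the homogeneous chain. Theorem~2 proves the Nepomechie--Ravanini conjecture, and Theorem~3 gives the numbers of solutions. I then return to the two cases of interest in Batchelor's paper, triangular boundaries and diffusion.

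\section{The general case}

\subsection{Functional relations.}

Choose any $a_1,\dots,a_4$ such that
\begin{equation}
\begin{aligned}
a_1a_2&=-p_-/s,&\quad a_1^2+a_2^2&=1+(p_-^2+c_-d_-)/s^2,\\
a_3a_4&=p_+/s,& a_3^2+a_4^2&=1+(p_+^2+c_+d_+)/s^2 .
\end{aligned}
\end{equation}
Put $\kappa=(c_+d_-+c_-d_+)/s^2$ and $\phi(u)=\prod_j\sinh(u-\xi_j)\sinh(u+\xi_j)$, and let $A(u)=B(u)g(u)$, where
\begin{equation}
B(u)=\frac{\sinh(2u+2\eta)}{\sinh(2u+\eta)}\,\phi(u+\eta),\qquad
g(u)=\prod_{i=1}^4(\cosh u+a_i\sinh u).
\end{equation}
The products $K_\pm(u)K_\pm(-u)$ are scalars, and their product is $g(u)g(-u)$.

It is convenient to use the variable $x=x(u)=\sinh u\sinh(u+\eta)$, for which $x(0)=0$ and $x(\I\pi/2)=-\Delta$. It is known\cite{CYSW,KMN} that $t(u)$ is a polynomial in $x$ of degree at most $N+2$, and that
\begin{gather}
t(u)=\kappa\,x^{N+2}+\cdots,\qquad t(0)=A(0),\qquad t(\I\pi/2)=A(\I\pi/2),\label{values}\\
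t(\xi_j)\,t(-\xi_j)=A(\xi_j)A(-\xi_j),\qquad j=1,\dots,N.\label{fusion}
\end{gather}
The even function $t(u)t(-u)-A(u)A(-u)$ thus vanishes at $0$ and at all $\pm\xi_j$. Letting $\xi_j\to0$, we see that the homogeneous transfer matrix, and hence each of its eigenvalues, satisfies
\begin{equation}
\begin{gathered}
\Lambda(u)=\kappa\,x^{N+2}+\cdots,\qquad \Lambda(0)=A(0),\qquad\Lambda(\I\pi/2)=A(\I\pi/2),\\
\Lambda(u)\Lambda(-u)=A(u)A(-u)+O(u^{2N+2}).
\end{gathered}
\label{sys}
\end{equation}

The first line is solved by $\Lambda=\Lambda_0+x(x+\Delta)\,y(x)$, where $\Lambda_0$ is fixed and $y(x)=\sum_{k=0}^{N-1}y_kx^k$. The coefficients of $u^2,\dots,u^{2N}$ in the second line are then $N$ quadratic equations $f_i=0$ for the $y_k$.

These equations have no solution at infinity. Indeed their quadratic parts vanish only if $y(x(u))\,y(x(-u))=O(u^{2N})$, which gives $y=O(x^N)$ and so $y=0$. By B\'ezout's theorem the ring
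\begin{equation}
{\cal R}=\mathbb C[y_0,\dots,y_{N-1}]/(f_1,\dots,f_N)
\end{equation}
has dimension $2^N$. Thus (\ref{sys}) has $2^N$ solutions, counted with multiplicity, and they vary continuously with the parameters.

\subsection{Solution for arbitrary $c_\pm$ and $d_\pm$.}

Write the hamiltonian in Temperley--Lieb form,
\begin{equation}
H=(N-1)\Delta-2\sum_{j=1}^{N-1}e_j+b_-+b_+,\qquad b_\pm=h_\pm\pm s\,\sigma^z .
\label{TL}
\end{equation}
Here $e_j$ acts on sites $j$ and $j+1$. It annihilates $\up\up$ and $\dn\dn$, and has the matrix $\left(\begin{smallmatrix}q^{-1}&-1\\-1&q\end{smallmatrix}\right)$ in the basis $\up\dn$, $\dn\up$. Let $D={\rm diag}(1,q)$. For any non-zero $v\in\mathbb C^2$ the spin helix
\begin{equation}
\Omega=v\otimes Dv\otimes\cdots\otimes D^{N-1}v
\end{equation}
is annihilated by every $e_j$. I say that the {\em helix condition} holds if $b_-$ has an eigenvector $v$ such that
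\begin{equation}
\mbox{none of } D^{N-1}v,\ D^{N-3}v,\ \dots,\ D^{1-N}v \mbox{ is an eigenvector of } b_+ .
\label{helix}
\end{equation}
For each $b_-$ this is true for a dense set of $b_+$.

\begin{theorem}
Let all $\xi_j=0$.

{\rm(a)} For all boundary parameters the eigenvalues of $t(u)$ are exactly the solutions of {\rm(\ref{sys})}, with the same multiplicities.

{\rm(b)} Under the helix condition each eigenvalue has exactly one eigenvector, up to scale. Two chains which satisfy the condition and have the same $N$, $\eta$, $\kappa$ and $g$ are related by a similarity transformation independent of $u$.

{\rm(c)} If in addition $\Delta$ and $p_\pm$ are real and $d_\pm=c_\pm^*$, the $2^N$ eigenvalues are distinct.
\end{theorem}

For example, when $|\Delta|>1$ part (c) applies whenever the transverse parts of the two boundary fields are not collinear. In that case $q$ is real, $c_+/c_-$ is not real, and the eigenvectors of $b_\pm$ have the form $(1,rc_\pm)$ with $r\neq0$ real.

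The theorem is an open-chain counterpart of a result of Mukhin, Tarasov and Varchenko\cite{MTV} for the periodic $XXX$ chain. The idea of generating the state space with the transfer matrix is also used by Maillet and Niccoli.\cite{MN} The first step of the proof is close to known results on the two-boundary Temperley--Lieb algebra\cite{dGN} and on helices.\cite{ZKP} The second is modelled on the Cherednik--Matsuo correspondence\cite{SV} and on Peterson's use of divided differences.\cite{Lam}

\medskip\noindent
{\em Step 1: the local operators generate all states from $\Omega$.}
Let $V_N=(\mathbb C^2)^{\otimes N}$, and let $v$ be any non-zero vector satisfying (\ref{helix}). I claim that a subspace $W$ which contains $\Omega$ and is stable under $e_1,\dots,e_{N-1}$ and $b_+$ is all of $V_N$. This is clear for $N=1$.

For $N>1$, both $Dv$ and $D^{-1}v$ satisfy (\ref{helix}) for $N-1$ sites. By induction $W$ contains $v\otimes V_{N-1}$. On the first two sites $e_1$ maps $v\otimes\mathbb C^2$ onto the line through $\chi=\up\dn-q\,\dn\up$. So $W$ also contains $\chi\otimes V_{N-2}$.

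Now contract the first site with the covector $(v_2,-v_1)$. This map has kernel $v\otimes V_{N-1}$ and sends $\chi$ to $qD^{-1}v$. The image of $W$ is stable under $e_2,\dots,e_{N-1},b_+$ and contains the helix built on $D^{-1}v$. By induction it is $V_{N-1}$. Since $W$ contains the kernel, $W=V_N$.

\medskip\noindent
{\em Step 2: the transfer matrix alone generates all states from $\Omega$.}
Let $v$ now be the eigenvector in the helix condition. Restore the $\xi_j$, and let $\cal O$ be the ring of germs of analytic functions at $\xi=0$. Put
\begin{equation}
w_0=\xi_1,\qquad w_j=\xi_{j+1}-\xi_j\quad(0<j<N),\qquad w_N=\xi_N .
\end{equation}
Let $\pi_j$ act on functions of $\xi$ by reflection in the plane $w_j=0$. Thus $\pi_0$ and $\pi_N$ change the signs of $\xi_1$ and $\xi_N$ respectively, and the other $\pi_j$ exchange $\xi_j$ and $\xi_{j+1}$. With $P$ the permutation matrix and $\check R=PR$, define operators on $V_N$-valued functions by
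\begin{equation}
S_0=K_-(\xi_1)\,\pi_0,\qquad S_j=\check R_{j,j+1}(w_j)\,\pi_j,\qquad S_N=K_+(-\xi_N)\,\pi_N ,
\end{equation}
where $K_-$ acts on site $1$ and $K_+$ on site $N$. By the reflection and Yang--Baxter equations, $S_0,\dots,S_{N-1}$ commute with $t(u)$.

The operator $S_N$ can be expressed through the others and the transfer matrix. Let $U(u)$ be the product $R\cdots RK_-R\cdots R$ of (\ref{t}) for the first $N-1$ sites, with site $N$ as auxiliary space. Multiplying out gives
\begin{equation}
S_{N-1}\cdots S_1S_0S_1\cdots S_{N-1}=U(\xi_N)\,\pi_N .
\end{equation}
From $R(0)=sP$ and ${\rm tr}_0\,K_+(u+\eta)\check R_{0N}(2u)=\sinh(2u+2\eta)K_+(u)$ we also have
\begin{equation}
t(-\xi_N)=s\sinh(2\eta-2\xi_N)\,K_+(-\xi_N)\,U(-\xi_N).
\end{equation}
The product $U(-u)U(u)$ is a scalar, non-zero at $u=\xi=0$. Hence, for a unit $\rho$ of $\cal O$,
\begin{equation}
S_N=\rho\;t(-\xi_N)\,S_{N-1}\cdots S_1S_0S_1\cdots S_{N-1}.
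\label{SN}
\end{equation}

Replace every operator $X$ by $\Gamma^{-1}X\Gamma$, where $\Gamma=\exp(\frac12\sum_j\xi_j\sigma_j^z)$. This does not change $t(u)$ at $\xi=0$. The matrices in $S_0$, $S_j$ and $S_N$ become, respectively,
\begin{equation}
\begin{gathered}
\cosh^2w_0-s^{-1}p_-\sinh^2w_0+(2s)^{-1}\sinh(2w_0)\,b_-,\\
\sinh(w_j+\eta)-\sinh w_j\;e_j,\\
\cosh^2w_N+s^{-1}p_+\sinh^2w_N-(2s)^{-1}\sinh(2w_N)\,b_+ .
\end{gathered}
\end{equation}
Put $e_N=b_+$, and let $e_0$ be $b_-$ minus its eigenvalue on $v$. After dividing each $S_j$ by a unit we have
\begin{equation}
S_j=(1+w_j\,\omega_j\,e_j)\,\pi_j,\qquad j=0,\dots,N,
\label{Sj}
\end{equation}
with units $\omega_j$. Relation (\ref{SN}) keeps its form, and now $S_j\Omega=\Omega$ for $j<N$.

Let $\cal A$ be the complex algebra generated by $1$ and the coefficients of $t(u)$. Let $\cal M$ be the $\cal O$-span of ${\cal A}\Omega$. The key property is
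\begin{equation}
(S_j-1)\,{\cal M}\subset w_j\,{\cal M},\qquad j=0,\dots,N.
\label{key}
\end{equation}
To prove it, take first $\psi\in{\cal A}\Omega$. For $j<N$ we have $S_j\psi=\psi$. Therefore (\ref{SN}) gives $S_N\psi=\rho\,t(-\xi_N)\psi$, which lies in $\rho A(0)\psi+w_N{\cal M}$ because $t(0)=A(0)$ is a scalar. Taking $\psi=\Omega$ and $w_N=0$ shows that $\rho A(0)-1$ is divisible by $w_N$. So $(S_j-1)\psi\in w_j{\cal M}$ for every $j$. Next, for $\zeta\in\cal O$,
\begin{equation}
(S_j-1)(\zeta\psi)=(\pi_j\zeta)\,(S_j-1)\psi+(\pi_j\zeta-\zeta)\,\psi ,
\end{equation}
and $\pi_j\zeta-\zeta$ is divisible by $w_j$. This proves (\ref{key}).

If $\psi\in\cal M$ is independent of $\xi$, then (\ref{Sj}) and (\ref{key}) give $e_j\psi\in\cal M$. The constant vectors in $\cal M$ thus form a subspace which contains $\Omega$ and is stable under all the $e_j$. By Step~1 it is $V_N$. Setting $\xi=0$ gives ${\cal A}\Omega=V_N$ for the homogeneous chain.

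\medskip\noindent
{\em Step 3: conclusion.}
At $\xi=0$ write $t(u)=\Lambda_0+x(x+\Delta)\sum_kY_kx^k$. The $Y_k$ commute and satisfy $f_i(Y)=0$. By Step~2 the map $f(y)\mapsto f(Y)\Omega$ from $\cal R$ to $V_N$ is onto. Both spaces have dimension $2^N$, so it is an isomorphism, and it identifies $Y_k$ with multiplication by $y_k$.

This proves the similarity statement, and also (a) under the helix condition. In particular $\det(z-t(u))=\prod_\Lambda(z-\Lambda(u))$, the product being over the $2^N$ solutions of (\ref{sys}). By continuity this identity holds for all boundary parameters, which gives (a).

For the eigenvectors I use Wiebe's theorem.\cite{W} Suppose that $N$ polynomials $f_i$ in $N$ variables have finitely many common zeros, and that $f_i=\sum_kC_{ik}(y)(y_k-y_k^0)$. The theorem says that the elements of $\mathbb C[y]/(f)$ annihilated by all $y_k-y_k^0$ form a line, spanned by $\det C$. This completes (b). Since our $f_i$ are quadratic, $C$ may be taken to be their Jacobian matrix $J$ at the midpoint of $y$ and $y^0$. The eigenvector belonging to a solution $y^0$ is therefore
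\begin{equation}
\Psi=\det J\!\left(\tfrac12(Y+y^0)\right)\Omega ,
\label{vec}
\end{equation}
and it never vanishes.

For (c), take $u$ real if $|\Delta|>1$ and imaginary if $|\Delta|<1$. Then $R(u)/s$, $K_-(u)$ and $K_+(u+\eta)$ are hermitian, and hence so is $t(u)$. The family is diagonalisable, so by (b) no eigenvalue is repeated. \hfill$\Box$

\section{Special cases}

\subsection{Solution for $\kappa=\theta_M$.}

For an eigenvalue $\Lambda$ and a polynomial $Q$ in $x$, put
\begin{equation}
LQ(u)=\Lambda(u)Q(u)-A(u)Q(u-\eta)-A(-u-\eta)Q(u+\eta).
\label{L}
\end{equation}
The symmetry $u\to-u-\eta$ cancels the poles at $\sinh(2u+\eta)=0$, so $LQ$ is again a polynomial in $x$. Letting $u\to\infty$ gives $Lx^m=(\kappa-\theta_m)x^{N+2+m}+\cdots$, where
\begin{equation}
\theta_m=q^{N-1-2m}\prod_{i=1}^4(1+a_i)+q^{2m+1-N}\prod_{i=1}^4(1-a_i).
\end{equation}
Baxter's equation $LQ=0$ can thus have a solution of degree $M$ only if $\kappa=\theta_M$. This is Nepomechie's constraint.\cite{Nep} In his notation the $a_i$ are $\coth\alpha_\pm$ and $\tanh\beta_\pm$, up to signs.

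Let $\bar L$ be obtained from $L$ by changing the signs of all the $a_i$, that is, by replacing $g(u)$ with $g(-u)$. This turns $\theta_m$ into $\theta_{N-1-m}$. The same constraint therefore allows solutions of $\bar L\bar Q=0$ of degree $\bar M=N-1-M$.

\begin{theorem}
Let the $\xi_j$ be arbitrary, and let $\kappa=\theta_M$ for an integer $M$. For every eigenvalue of $t(u)$, either $LQ=0$ has a non-zero solution of degree at most $M$, or $\bar L\bar Q=0$ has a non-zero solution of degree at most $\bar M$. The degrees are exactly $M$ and $\bar M$ unless $\kappa=\theta_m$ for another integer $m$.
\end{theorem}

The last sentence follows from the leading coefficients. For the rest it is enough to treat generic $\xi_j$. Any eigenvalue is a limit of eigenvalues at generic $\xi_j$. One alternative holds along a subsequence, and the corresponding polynomials, scaled to unit norm, have a limit point.

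For generic $\xi_j$ the polynomial
\begin{equation}
F=x(x+\Delta)\,\phi(u)\phi(u+\eta),
\end{equation}
of degree $2N+2$ in $x$, has simple zeros at $u=0$, $\I\pi/2$ and $\pm\xi_j$. At these points $A(-u-\eta)=0$. Since $Q(u-\eta)=Q(-u)$, we have there
\begin{equation}
LQ(u)=\Lambda(u)Q(u)-A(u)Q(-u).
\end{equation}
Relations (\ref{values}) and (\ref{fusion}) now give
\begin{equation}
LQ(0)=LQ(\I\pi/2)=0,\qquad LQ(\mp\xi_j)=-\frac{\Lambda(\mp\xi_j)}{A(\pm\xi_j)}\,LQ(\pm\xi_j),
\label{pair}
\end{equation}
and likewise for $\bar L$.

Suppose that $0\le M\le N-1$, and take any $Q$ and $\bar Q$ of degrees at most $M$ and $\bar M$. The constraint gives $\deg LQ\le N+M+1$, so that $\deg(\bar Q\,LQ)\le2N$. The finite residues of
\begin{equation}
\frac{\bar Q\;LQ}{F}\,dx=\frac{\bar Q(u)\,LQ(u)}{B(u)}\;\frac{4\,du}{\sinh 2u\;\phi(u)}
\end{equation}
in the $x$-plane therefore sum to zero. By (\ref{pair}) the only poles are at $x(\pm\xi_j)$.

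The odd function $4/(\sinh2u\,\phi(u))$ has the same residue $r_j\neq0$ at $\xi_j$ and at $-\xi_j$. Using (\ref{pair}), these two points contribute
\begin{equation}
r_j\,LQ(\xi_j)\left[\frac{\bar Q(\xi_j)}{B(\xi_j)}-\frac{\Lambda(-\xi_j)\,\bar Q(-\xi_j)}{A(\xi_j)B(-\xi_j)}\right].
\end{equation}
The bracket is a multiple of $\bar L\bar Q(-\xi_j)=\Lambda(-\xi_j)\bar Q(-\xi_j)-B(-\xi_j)g(\xi_j)\bar Q(\xi_j)$. We arrive at the orthogonality relation
\begin{equation}
\sum_{j=1}^N\frac{r_j}{A(\xi_j)B(-\xi_j)}\;LQ(\xi_j)\;\bar L\bar Q(-\xi_j)=0 .
\label{orth}
\end{equation}

Consider the linear maps $Q\mapsto(LQ(\xi_j))_j$ and $\bar Q\mapsto(\bar L\bar Q(-\xi_j))_j$ into $\mathbb C^N$. By (\ref{orth}) their images are orthogonal for a non-degenerate form, so their ranks add up to at most $N$. But the dimensions of their domains add up to $M+\bar M+2=N+1$. Hence one of the maps has a kernel.

If $Q$ is in the kernel of the first map, then $F$ divides $LQ$ by (\ref{pair}). Since $\deg LQ\le2N$, we get $LQ=0$. The same holds for the second map.

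If $M\ge N$, the $N$ linear conditions $LQ(\xi_j)=0$ make $LQ/F$ a polynomial of degree less than $M-N$. Another $M-N$ conditions make it vanish. As $Q$ has $M+1$ coefficients, a non-zero solution exists. The case $M<0$ is the same with $\bar L$ in place of $L$. \hfill$\Box$

\medskip
The theorem also covers higher spin. The transfer matrix of $N_0$ spins $S$, with two-dimensional auxiliary space, is obtained by fusion.\cite{FNR} One takes $N=2SN_0$, gives each block of $2S$ sites the inhomogeneities $(k-S-\frac12)\eta$ with $k=1,\dots,2S$, and projects each block onto symmetric tensors. The eigenvalues so obtained are among those of (\ref{t}). Hence two sets of equations with $M+\bar M=2SN_0-1$ give all of them, as conjectured by Frappat, Nepomechie and Ragoucy.\cite{FNR}

\subsection{The number of solutions.}

From now on $\xi_j=0$. Let $\kappa=\theta_M$ with $0\le M\le N-1$, and write $Q=\prod_{j=1}^M(x-x_j)$ with $x_j=x(u_j)$. Setting $u=u_j$ in $LQ=0$ gives the first set of Bethe equations,
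\begin{equation}
\frac{g(u_j)}{g(-u_j-\eta)}\left[\frac{\sinh(u_j+\eta)}{\sinh u_j}\right]^{2N}\prod_{l\ne j}\frac{x(u_j-\eta)-x_l}{x(u_j+\eta)-x_l}=1 .
\label{BE}
\end{equation}
The second set has $-a_i$ in place of $a_i$, and $\bar M$ roots. Call a solution {\em regular} if no numerator or denominator in (\ref{BE}) vanishes, $\sinh(2u_j+\eta)\ne0$, and the $x_j$ are distinct and different from $-\Delta$. Solutions with the same $Q$ are identified.

Every regular solution gives an eigenvalue. To see this, define $\Lambda$ by $LQ=0$. By (\ref{BE}) it is a polynomial, with leading term $\theta_Mx^{N+2}$. Since $Q$ does not vanish at $x=0$ or $x=-\Delta$, we have $\Lambda(\I\pi/2)=A(\I\pi/2)$ and
\begin{equation}
\Lambda(u)=A(u)\,Q(-u)/Q(u)+O(u^{2N+1}).
\end{equation}
As $\Lambda(u)\Lambda(-u)-A(u)A(-u)$ is even, (\ref{sys}) follows and Theorem~1(a) applies. By (\ref{Ht}) the energy is
\begin{equation}
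E=(N-1)\Delta+s\sum_{i=1}^4a_i+2s^2\sum_j\frac1{x_j}.
\label{E}
\end{equation}

\begin{theorem}
For generic $q,a_1,\dots,a_4$, the two sets of Bethe equations have exactly ${\cal N}_M$ and ${\cal N}_{\bar M}$ regular solutions. These correspond one-to-one to the $2^N$ eigenvalues, which are distinct. For all parameters with $\kappa=\theta_M$, the eigenvalues, listed with multiplicity, can be divided into ${\cal N}_M$ which satisfy the first alternative of Theorem~2 and ${\cal N}_{\bar M}$ which satisfy the second.
\end{theorem}

The last sentence follows from the generic case by taking limits of solutions of (\ref{sys}) and of the normalised polynomials. All our equations are rational in $q$, the $a_i$ and the $\e^{2u_j}$. So by Chevalley's theorem on constructible sets, it suffices to prove the generic statement on a non-empty open set of parameters.

The proof continues solutions from a solvable limit. This is a standard device, recently used for diagonal boundaries.\cite{SH} Here the limit involves infinite roots, as in the work of Zhang, Kl\"umper and Popkov.\cite{ZKP}

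\medskip\noindent
{\em Step 1: finite roots.}
Equations (\ref{L}) and (\ref{BE}) make sense at the free-fermion point $\eta=\I\pi/2$. Take there $(a_1,\dots,a_4)=(-\I p,-1,0,1)$, with $p\ne0$ real and small. Then $x(u\pm\eta)=-x(u)$, so the product in (\ref{BE}) equals $1$. With $\e^{\I k}=\sinh(u+\eta)/\sinh u$, each root obeys
\begin{equation}
\sin(N+1)k+p\sin Nk=0,\qquad x=-1/(2\cos k).
\label{ff}
\end{equation}
There are $N$ simple solutions in $0<k<\pi$. After division by $\sin k$, the two terms of (\ref{ff}) are polynomials in $\cos k$ of opposite parity and with no common zero. So the corresponding values $X_1,\dots,X_N$ of $x$ are finite, and $X_j+X_l\ne0$ for all $j,l$.

Any $n$ of the $X_j$ therefore form a regular solution of (\ref{BE}) with $n$ roots, and its Jacobian is diagonal and non-singular. These $\binom Nn$ solutions persist when $\eta$, $a_1$ and $a_3$ are moved slightly to generic values. The same holds for the second set, with $-X_j$ in place of $X_j$.

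\medskip\noindent
{\em Step 2: large roots.}
Keep $a_4=1$ and put $a_2=-1+\epsilon$. To a solution with $n\le M$ roots add $m=M-n$ roots with $\e^{2u_j}=2z_j/\epsilon$. The equations are analytic at $\epsilon=0$, where they decouple. The first $n$ roots obey their previous equations, and the new ones obey
\begin{equation}
(1+z_j)\prod_{l\ne j}(q^{-2}z_j-z_l)=\tau\prod_{l\ne j}(q^2z_j-z_l),\qquad j=1,\dots,m,
\label{large}
\end{equation}
where $\tau=q^{4n+2-2N}(1-a_1)(1-a_3)/[(1+a_1)(1+a_3)]$.

Regard $\tau$ for the moment as a free parameter, with $q$ not a root of unity. At $\tau=0$ there is a solution $z_j=-q^{2j-2}$. Exactly one factor on the left of each equation vanishes, and the Jacobian is triangular and non-singular. So the solution continues to small $\tau\neq0$.

Both sides of every equation are then non-zero. This is true for $j=m$, whose right side has no small factor apart from $\tau$. If it is true for $j+1$, then $q^2z_j-z_{j+1}\ne0$, and so it is true for $j$. By Chevalley's theorem again, for generic $(q,\tau)$ the system (\ref{large}) has a solution with distinct non-zero $z_j$, non-zero sides and non-singular Jacobian.

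For small $\epsilon\ne0$ the implicit function theorem now gives $\sum_{n\le M}\binom Nn={\cal N}_M$ distinct regular solutions of the first set. They persist under small changes of all the parameters. For the second set the large roots obey (\ref{large}) with $q$ inverted, the $z_j$ rescaled and another generic $\tau$. This gives ${\cal N}_{\bar M}$ regular solutions.

\medskip\noindent
{\em Step 3: there are no coincidences and no other solutions.}
We may assume that $\theta_0,\dots,\theta_{N-1}$ are distinct. Two solutions of the same set then give different eigenvalues, since otherwise the difference of their polynomials would solve Baxter's equation with too low a degree.

To compare the two sets, return to the free-fermion point. There $LQ=0$ reads $\Lambda=Z\,Q(-x)/Q(x)$, with $Z=A(u)+A(-u-\eta)$. The polynomial $Z$ is non-zero, has degree at most $N+1$, and vanishes at $0$ and at the $X_j$. So $Z\propto x\prod_j(x-X_j)$. For the second set it is replaced by a multiple of $x\prod_j(x+X_j)$.

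Consider a solution of the second set whose finite roots tend to $-X_j$, $j\in I$. Large roots drop out of the ratios of $\bar Q$, so in the limit
\begin{equation}
\frac{\Lambda}{Z}\propto\prod_{j\notin I}\frac{x+X_j}{x-X_j}.
\end{equation}
This has $N-|I|\ge M+1$ poles, so it cannot equal $Q(-x)/Q(x)$ with $\deg Q\le M$. Thus $L$ is injective on polynomials of degree at most $M$, and it remains so nearby. The same argument applies with the two sets exchanged.

We have therefore found $2^N$ distinct eigenvalues, each belonging to only one set. There are no other eigenvalues, and hence no other regular solutions. \hfill$\Box$

\subsection{The case $c_\pm=0$.}

Here $\kappa=0$, and we may take $(a_1,\dots,a_4)=(p_-/s,-1,p_+/s,1)$. The system (\ref{sys}) does not contain $d_\pm$, which recovers Batchelor's observation.\cite{B} Theorem~1 shows in addition what happens to the eigenvectors.

The vector $v=(d_-,\,2s-2p_-)$ satisfies the helix condition provided that $p_-\ne s$ and
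\begin{equation}
d_-(p_++s)\ne q^k\,d_+(p_--s),\qquad k=N-1,N-3,\dots,1-N.
\end{equation}
If $p_-=s$ we may first change the sign of $\eta$, which only replaces $t(u)$ by $t(-u)$. So for every $p_\pm$, and all $(d_-,d_+)$ outside at most $N$ lines, {\em each eigenvalue of the diagonal transfer matrix keeps its multiplicity but has only one eigenvector}, namely (\ref{vec}).

For such $d_\pm$ the transfer matrix is diagonalisable if and only if the diagonal one has no repeated eigenvalue. For instance, at the quantum-group invariant point\cite{PS} $p_-=-p_+=\pm s$, every non-trivial multiplet is turned into a non-diagonalisable block. Jordan cells of a similar kind were studied for one non-diagonal boundary by Nichols, Rittenberg and de Gier.\cite{NRG}

\subsection{The case of asymmetric diffusion.}

Let down spins be particles which hop to the right at rate $q>0$ and to the left at rate $q^{-1}\neq q$. They enter and leave site $1$ at rates $\alpha$ and $\gamma$, and site $N$ at rates $\delta$ and $\beta$. Let $G$ be the Markov generator, with zero row sums, and let ${\cal D}=1\otimes D\otimes\cdots\otimes D^{N-1}$. Comparison with (\ref{TL}) gives
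\begin{equation}
H=2\,{\cal D}G{\cal D}^{-1}+(N-1)\Delta+\alpha+\beta+\gamma+\delta ,
\end{equation}
with
\begin{equation}
b_-=\begin{pmatrix}\gamma-\alpha&2\alpha\\2\gamma&\alpha-\gamma\end{pmatrix},\qquad
b_+=\begin{pmatrix}\beta-\delta&2\delta q^{1-N}\\2\beta q^{N-1}&\delta-\beta\end{pmatrix}.
\end{equation}
We may choose $a_1+a_2=(\alpha+\gamma)/s$ and $a_3+a_4=(\beta+\delta)/s$. Then
\begin{equation}
\theta_m=4s^{-2}\left(\alpha\beta\,q^{N-1-2m}+\gamma\delta\,q^{2m+1-N}\right),\qquad\kappa=\theta_0 .
\end{equation}

Theorem~3 thus applies with $M=0$, for all rates. The single solution $Q=1$ gives the stationary eigenvalue, by (\ref{E}). The other $2^N-1$ eigenvalues all satisfy $\bar L\bar Q=0$ with $\deg\bar Q\le N-1$. This proves the completeness, in $T$-$Q$ form, of the equations from which de Gier and Essler\cite{dGE} obtained the relaxation rates.

Suppose further that $\gamma\delta\ne\alpha\beta\,q^{2m}$ for $m=0,\dots,N-1$. Then $\theta_m\ne\theta_0$ for $0<m<N$, so there are exactly $N-1$ roots. The eigenvectors of $b_+$ are $D^{N-1}(1,1)$ and $D^{N-1}(\delta,-\beta)$, so the helix condition holds with $v=(\alpha,-\gamma)$. Each eigenvalue of $t(u)$ then has the single eigenvector (\ref{vec}).

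\section{Concluding remarks}

The need for two sets of Bethe equations is explained by the orthogonality relation (\ref{orth}), which leaves no room for both to fail. At special parameter values, roots may coincide, become singular or escape to infinity. It is the polynomial equations $LQ=0$ and $\bar L\bar Q=0$ that remain complete there.

Several questions are not settled here. The values $\Delta=0,\pm1$ were excluded. The helix condition is sufficient for uniqueness of the eigenvectors, but I have not found a necessary and sufficient condition. The statements on degeneracy concern the transfer matrix, and distinct $\Lambda(u)$ may still have the same energy. Finally, the proof does not say which of the two sets contains the ground state, which one needs to know in taking the thermodynamic limit.

\end{document}
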